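\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\RG}{R^{\mathrm{GUE}}_{n,N}}
\newcommand{\RH}{R^{\mathrm{HSE}}_{n,N}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The sine kernel limit for fixed trace matrices]
{A short proof of the sine kernel limit \\ for the fixed trace ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"otze and Gordin proved that the eigenvalue correlation functions of a
Hermitian matrix drawn uniformly from a Hilbert--Schmidt sphere have the sine
kernel limit, locally uniformly in the bulk. We deduce this theorem from the
classical limit for the Gaussian Unitary Ensemble on the real line. One
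application of the maximum principle, followed by Vitali's theorem, replaces
all asymptotic analysis of Hermite functions in the complex plane.
\end{abstract}
\maketitle

\section{Introduction and the main result}

Equip the space $\HN$ of Hermitian matrices of order $N$ with the Euclidean
norm $\|X\|=(\tr X^2)^{1/2}$. We list the eigenvalues
$\lambda=(\lambda_1,\dots,\lambda_N)$ of a random element of $\HN$ in
uniformly random order. Its \emph{$n$-point correlation function} is the
density of $(\lambda_1,\dots,\lambda_n)$ multiplied by
$\kappa=N!/(N-n)!$. Throughout, $n\ge1$ is fixed and $N\ge 2n+2$. The
densities we meet have continuous versions, and these are always meant.

The \emph{Gaussian Unitary Ensemble} (GUE) is the probability measure on $\HN$
with density proportional to $\exp(-N\|X\|^2/2)$. Its eigenvalues have the
joint density
\begin{equation}\label{density}
Z_N^{-1}\Delta(\lambda)^2e^{-N|\lambda|^2/2},\qquad
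\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j),
\end{equation}
where $|\cdot|$ is the Euclidean norm \cite{M}. We denote its correlation
function by $\RG$. Let $w(u)=(2\pi)^{-1}\sqrt{4-u^2}$ be the Wigner density.
For $u\in(-2,2)$ and $t\in\R^n$ put
\[
x_N(u,t)=\Bigl(u+\frac{t_j}{Nw(u)}\Bigr)_{j=1}^n,\qquad
S(t)=\det\Bigl(\frac{\sin\pi(t_i-t_j)}{\pi(t_i-t_j)}\Bigr)_{i,j=1}^n .
\]
The classical bulk limit for the GUE states that, as $N\to\infty$,
\begin{equation}\label{gue}
\frac{\RG\bigl(x_N(u,t)\bigr)}{(Nw(u))^n}\longrightarrow S(t)
\quad\text{uniformly on compact subsets of }(-2,2)\times\R^n .
\end{equation}
See \cite{M}. For the uniformity, take determinants in
\cite[Lemma 6.1]{DKMVZ} or \cite[Theorem 1.8]{KSSV}, with the potential
$x^2/2$. Relation \eqref{gue}, in which all variables are real, is the only
asymptotic result on random matrices that we use.

The \emph{fixed trace} or \emph{Hilbert--Schmidt ensemble} (HSE) is the uniform
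distribution on the sphere $\{X\in\HN:\tr X^2=N\}$. We denote its correlation
function by $\RH$. Our purpose is to give a short proof of the main result
of \cite{GG}.

\begin{theorem}[G\"otze and Gordin]
For every $u\in(-2,2)$ and $t\in\R^n$,
\begin{equation}\label{main}
\lim_{N\to\infty}\frac{\RH\bigl(x_N(u,t)\bigr)}{(Nw(u))^n}=S(t).
\end{equation}
For every $\alpha\in(0,1)$ and $A>0$ the convergence is uniform in
$u\in[-2+\alpha,2-\alpha]$ and $t\in[-A,A]^n$.
\end{theorem}

The question whether the two ensembles have the same local statistics was
raised by Mehta \cite[Section 27.1]{M}. A GUE matrix is an HSE matrix times an
independent factor $1+O(1/N)$. Near $u\ne0$ this factor moves the eigenvalues
by as much as their spacing, so concentration alone does not give
\eqref{main}. It does give weak convergence at zero \cite{GGL}, and also at the
edge \cite{LZ1}. Akemann and Vernizzi \cite{AV} argued heuristically near zero
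by inverting a Laplace transform. G\"otze and Gordin carried out such an
inversion rigorously in the whole bulk. To do so they extended the
Riemann--Hilbert asymptotics of the GUE kernel to a complex strip, and bounded
the kernel region by region using complex Plancherel--Rotach formulas and an
integral representation. Liu and Zhou \cite{LZ2} followed the same scheme for
the Laguerre ensemble, and Akemann, Cikovic and Venker \cite{ACV} treated
non-Hermitian fixed trace models by averaging over complex Gaussian ensembles.
We know of no proof of the Theorem other than that of \cite{GG}.

We keep the inversion formula, which in substance is Lemma 1 of \cite{GG}, and
prove it in Section \ref{s2}. What is new is the treatment of the resulting
integral in Section \ref{s3}. As a function of the inverse variance, the GUE
correlation function is, up to a power, an exponential times a polynomial of
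degree at most $nN$. A single inequality, Lemma \ref{growth}, bounds such a
function in a vertical strip by its maximum on a real interval. This yields
both the limit of the integrand and an integrable majorant. It replaces Lemmas
2--8 and Proposition 1 of \cite{GG}, and neither orthogonal polynomials nor
kernels appear. Lemma \ref{growth} is a variant of Bernstein's classical
growth lemma for polynomials; general weighted versions can be found in
\cite[Chapter III]{ST}. The idea of combining such growth bounds with normal
families to study universality comes from the work of Levin and Lubinsky on
reproducing kernels \cite{LL}.

\section{Disintegration, an inversion formula and the plan of the proof}
\label{s2}

Write $\lambda=(x,y)$ with $x\in\R^n$ and $y\in\R^{N-n}$. By \eqref{density},
\[
\RG(x)=\frac{\kappa}{Z_N}\,e^{-N|x|^2/2}
\int_{\R^{N-n}}\Delta(x,y)^2e^{-N|y|^2/2}\,dy .
\]
The integral is a polynomial in $x$ of degree at most $2(N-1)$ in each
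coordinate. It is unchanged under $x\mapsto-x$, as the substitution
$y\mapsto-y$ shows. Hence, for fixed $x$ and for $\sigma>0$,
\begin{equation}\label{poly}
G_N(x,\sigma):=\RG(\sqrt\sigma\,x)=q_{N,x}(\sigma)\,e^{-N|x|^2\sigma/2},
\qquad \deg q_{N,x}\le nN,
\end{equation}
where $q_{N,x}$ is a polynomial. We use the right-hand side to define
$G_N(x,\sigma)$ for all $\sigma\in\C$. With principal branches of the powers,
set
\[
\phi_N(h)=e^{ihN/2}\,(1+ih/N)^{-N^2/2},\qquad h\in\R .
\]

\begin{lemma}\label{inversion}
For every $x\in\R^n$,
\begin{equation}\label{inv}
\RH(x)=
\frac{\int_\R\phi_N(h)\,(1+ih/N)^{n/2}\,G_N(x,1+ih/N)\,dh}
{\int_\R\phi_N(h)\,dh}.
\end{equation}
\end{lemma}

\begin{proof}
For $r\in\R$ let $\rho=\sqrt{(r-|x|^2)_+}$, and define
\[
V(x,r)=\frac{\rho^{N-n-2}}{2Z_N}\int_{|\omega|=1}\Delta(x,\rho\omega)^2\,d\omega,
\qquad W(r)=\int_{\R^n}V(x,r)\,dx,
\]
where $d\omega$ is the surface measure on the unit sphere of $\R^{N-n}$. Since
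$N\ge n+3$, the function $V$ is continuous. It vanishes for $r\le|x|^2$ and
grows at most polynomially. Polar coordinates in $y$ show that
$V(x,r)e^{-Nr/2}$ is the joint density of $(\lambda_1,\dots,\lambda_n)$ and
$|\lambda|^2$ in the GUE. As $\Delta^2$ is homogeneous of degree $N(N-1)$,
\begin{equation}\label{hom}
V(ax,a^2r)=a^{N^2-n-2}\,V(x,r)\quad(a>0),\qquad W(r)=W(1)\,r_+^{N^2/2-1}.
\end{equation}

If $X$ is a GUE matrix, then $\sqrt N X/\|X\|$ is an HSE matrix by rotation
invariance, and its eigenvalues are $\sqrt N\lambda/|\lambda|$. By \eqref{hom},
the change of variables $x=\sqrt{r/N}\,x'$ turns the above joint density into
$V(x',N)$ times a function of $r$. Therefore
\begin{equation}\label{ratio}
\RH(x)=\kappa\,V(x,N)/W(N).
\end{equation}

Next, $\kappa\int V(x,r)e^{-Nr/2}dr=\RG(x)$ and $\int W(r)e^{-Nr/2}dr=1$.
Rescaling $r$ and using \eqref{hom}, we obtain for $\sigma>0$
\begin{align*}
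\kappa\int_0^\infty V(x,r)\,e^{-N\sigma r/2}\,dr
 &=\sigma^{-N^2/2}\,\sigma^{n/2}\,G_N(x,\sigma),\\
\int_0^\infty W(r)\,e^{-N\sigma r/2}\,dr&=\sigma^{-N^2/2}.
\end{align*}
By analyticity both identities hold for $\Re\sigma>0$. For $\sigma=1+ih/N$ the
left-hand sides are the Fourier transforms, at $h/2$, of the continuous
integrable functions $\kappa V(x,r)e^{-Nr/2}$ and $W(r)e^{-Nr/2}$. By
\eqref{poly} the right-hand sides are $O(|h|^{nN+n/2-N^2/2})$ as
$|h|\to\infty$, so they are integrable in $h$ because $N\ge2n+2$. Fourier
inversion at $r=N$ shows that $\kappa V(x,N)$ and $W(N)$ equal
$e^{N^2/2}/(4\pi)$ times the numerator and the denominator of \eqref{inv},
respectively. Now apply \eqref{ratio}.
\end{proof}

Directly from the definition, and from Taylor's formula for the logarithm,
\begin{equation}\label{phi}
|\phi_N(h)|=(1+h^2/N^2)^{-N^2/4},\qquad
\lim_{N\to\infty}\phi_N(h)=e^{-h^2/4}.
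\end{equation}
Our plan is to apply dominated convergence in \eqref{inv}. For this we need the
limit of the normalized function $G_N$ at $\sigma=1+ih/N$, and a bound for it
on the line $\Re\sigma=1$. Relation \eqref{gue} provides a limit and a bound
for real $\sigma$ near $1$. The next section carries both off the real axis.

\section{Proofs}\label{s3}

\begin{lemma}\label{growth}
Let $g(z)=q(z)e^{-cz}$, where $c\ge0$ and $q$ is a polynomial of degree at most
$m$. If $|g|\le M$ on $[-1,1]$, then
\[
|g(z)|\le M\,(1+4|\Im z|)^{m+c}\qquad\text{whenever }|\Re z|\le1/2 .
\]
\end{lemma}

\begin{proof}
The function
\[
F(\zeta)=\zeta^m\,q\Bigl(\frac{\zeta+\zeta^{-1}}2\Bigr)\,e^{-c\zeta}
\]
is entire. On the unit circle $|F(\zeta)|=|g(\Re\zeta)|\le M$, so $|F|\le M$ in
the closed unit disc. Write
\[
z=\cosh(a+ib)=\cosh a\cos b+i\sinh a\sin b,\qquad a\ge0,\ b\in\R,
\]
and take $\zeta=e^{-a-ib}$. Then $z=(\zeta+\zeta^{-1})/2$ and
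$\Re(z-\zeta)=\sinh a\cos b$, whence
\[
|g(z)|=|F(\zeta)|\,e^{ma-c\sinh a\cos b}\le M e^{ma+c\sinh a\,|\cos b|}.
\]
The assumption $\cosh a\,|\cos b|\le1/2$ gives
$\sinh a\,|\cos b|\le\tanh a\le a$, so that $|g(z)|\le Me^{(m+c)a}$. It also
gives $|\sin b|\ge1/2$, so that $e^a\le1+2\sinh a\le1+4|\Im z|$.
\end{proof}

\begin{proof}[Proof of the Theorem]
The set $[-2+\alpha,2-\alpha]\times[-A,A]^n$ is compact and $S$ is continuous.
It therefore suffices to take a sequence $(u_N,t_N)\to(u,t)$ in this set and to
prove that
\begin{equation}\label{goal}
(Nw(u_N))^{-n}\,\RH(\xi_N)\longrightarrow S(t),\qquad
\text{where }\xi_N=x_N(u_N,t_N).
\end{equation}
We assume that $N$ is large and consider the entire functions
\[
g_N(\sigma)=(Nw(u_N))^{-n}\,G_N(\xi_N,\sigma).
\]

\emph{Step 1: real $\sigma$.} Let $\sigma$ be real with
$|\sigma-1|\le\alpha/2$. Then $\sqrt\sigma\,\xi_N=x_N(u',t')$, where
\[
u'=\sqrt\sigma\,u_N,\qquad t'=\sqrt\sigma\,\frac{w(u')}{w(u_N)}\,t_N .
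\]
Since $|u'|\le(1+\alpha/4)(2-\alpha)\le2-\alpha/2$, the point $(u',t')$ stays
in a fixed compact subset of $(-2,2)\times\R^n$. Thus \eqref{gue} gives,
uniformly in such $\sigma$,
\[
g_N(\sigma)=\Bigl(\frac{w(u')}{w(u_N)}\Bigr)^n\bigl(S(t')+o(1)\bigr).
\]
Consequently $|g_N|\le M$ on $[1-\alpha/2,1+\alpha/2]$ with $M$ independent of
$N$, and
\begin{equation}\label{real}
g_N(1+z/N)\longrightarrow S(t)\qquad\text{for every }z\in\R .
\end{equation}

\emph{Step 2: complex $\sigma$.} For large $N$ the coordinates of $\xi_N$ lie
in $[-2,2]$. By \eqref{poly}, Lemma \ref{growth} applies to
$z\mapsto g_N(1+\alpha z/2)$ with $m=nN$ and $c=\alpha N|\xi_N|^2/4\le nN$.
Putting $B=8/\alpha$, we get
\begin{equation}\label{bound}
|g_N(1+z/N)|\le M\Bigl(1+\frac{B|\Im z|}{N}\Bigr)^{2nN}
\qquad\text{for }|\Re z|\le\alpha N/4 .
\end{equation}
The right-hand side is at most $Me^{2nB|\Im z|}$. Hence on every disc centred
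at $0$ the functions $z\mapsto g_N(1+z/N)$ are bounded uniformly in large $N$.
By \eqref{real} they converge to the constant $S(t)$ on the real diameter, and
by Vitali's theorem they converge to it in the whole disc. In particular,
\begin{equation}\label{imag}
g_N(1+ih/N)\longrightarrow S(t)\qquad\text{for every }h\in\R .
\end{equation}

\emph{Step 3: dominated convergence.} Let $H=|h|/N$ and $k=N/(12n)\ge1$. The
inequalities of Cauchy--Schwarz and Bernoulli give
\[
(1+BH)^2\le(1+B^2/k)(1+kH^2)\le e^{B^2/k}(1+H^2)^k .
\]
Raising this to the power $3nN/2$, we find
\[
(1+BH)^{3nN}\le C\,(1+H^2)^{N^2/8},\qquad C=e^{18n^2B^2}.
\]
Since $|1+ih/N|^{n/2}\le(1+BH)^{nN}$, it follows from \eqref{phi},
\eqref{bound} and Bernoulli's inequality that
\[
\bigl|\phi_N(h)\,(1+ih/N)^{n/2}\,g_N(1+ih/N)\bigr|
\le\frac{MC}{(1+h^2/N^2)^{N^2/8}}\le\frac{MC}{1+h^2/8}.
\]
Likewise $|\phi_N(h)|\le(1+h^2/8)^{-1}$. We may therefore pass to the limit in
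both integrals of \eqref{inv}. By \eqref{phi} and \eqref{imag},
\[
\frac{\RH(\xi_N)}{(Nw(u_N))^n}\longrightarrow
\frac{\int_\R e^{-h^2/4}\,S(t)\,dh}{\int_\R e^{-h^2/4}\,dh}=S(t),
\]
which is \eqref{goal}.
\end{proof}

\end{document}
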